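\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheoremstyle{stat}{\medskipamount}{\medskipamount}{\itshape}{}{\bfseries}{:}{ }{\thmnumber{#2. }\thmname{#1}}
\newtheoremstyle{rmk}{\medskipamount}{\medskipamount}{}{}{\bfseries}{:}{ }{\thmnumber{#2. }\thmname{#1}}
\theoremstyle{stat}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{rmk}
\newtheorem{nota}[equation]{Notation}
\newtheorem{rem}[equation]{Remark}
\newcommand{\npar}[1]{\medskip\par\noindent\refstepcounter{equation}{\bf\theequation.\ #1.}}
\newcommand{\step}[1]{\medskip\par\noindent\fbox{#1}\ }
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\CO}{\mathcal O}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CC}{\mathcal C}
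\newcommand{\CN}{\mathcal N}
\newcommand{\CX}{\mathcal X}
\newcommand{\sR}{\mathsf R}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\PS}{\mathsf{PSPACE}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Indinf}{Indinf}
\DeclareMathOperator{\Defres}{Defres}

\begin{document}
\centerline{\Large\bf An irredundant presentation of units}\vspace{2ex}
\centerline{\Large\bf of Burnside rings, and the rank problem}\vspace{3ex}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\footnotesize\noindent{\bf Abstract:} Let $B^\times(G)$ be the unit group of the Burnside ring of a finite group $G$. Bouc has found generators for the kernel $L(G)$ of the natural surjection from $\F_2B(G)$ to the dual of $B^\times(G)$. They are linearly dependent, and leave the rank of $B^\times(G)$ undetermined. For every finite group, we replace them by a basis of $L(G)$, and we give a basis of $B^\times(G)$. Both come from linear systems whose unknowns are indexed by orthogonal characters of 2-groups. We solve these systems, and deduce a counting formula for the rank, whenever the 2-subgroups of $G$ act on its abelian sections of odd order through abelian groups. This covers all supersolvable groups and all metabelian groups. On the other hand, we prove that deciding whether 11 divides the rank of $B^\times(G)$ is $\PS$-complete, already for permutation groups of derived length 3. Hence a counting formula valid for all finite groups exists if and only if the counting hierarchy is equal to $\PS$.\par}

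\section{Introduction}
The units of the Burnside ring $B(G)$ of a finite group $G$ are the elements all of whose marks are $\pm1$. They form an elementary abelian 2-group $B^\times(G)$, and the problem of finding its rank goes back to tom Dieck (\cite{tD}) and Matsuda (\cite{Ma}). Yoshida (\cite{Yo}) gave a criterion for a family of signs to be a unit, and treated groups with abelian Sylow 2-subgroups. Bouc (\cite{Bo07}) solved the problem for 2-groups, after work of Tornehave and Yal\c c\i n (\cite{Ya}). Barsotti (\cite{Ba}) solved it for groups with an abelian subgroup of index 2 and their extensions of odd index. Boltje and Pfeiffer (\cite{BP}) turned Yoshida's criterion into an algorithm. More recent papers deal with fusion systems (\cite{BC}, \cite{ZL}) and with particular subgroups of $B^\times(G)$ (\cite{Wak}).

The work closest to ours is Bouc's paper \cite{Bo20}. Its main theorem gives generators, attached to certain sections of $G$, for the left-hand term of the exact sequence
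$$0\longrightarrow L(G)\longrightarrow\F_2B(G)\longrightarrow\Hom\big(B^\times(G),\F_2\big)\longrightarrow0\;.$$
As Bouc points out, there are linear relations between these generators, and this prevents one from reading off the rank. One would like to have a basis of $L(G)$ instead, and a formula for the rank.

Theorem~\ref{main} gives a basis of $L(G)$ and a basis of $B^\times(G)$, for any finite group $G$. It also singles out subgroups whose marks are free coordinates on $B^\times(G)$. The construction has one step which is not in closed form: for each 2-perfect subgroup $J$, one has to solve a linear system whose unknowns are the Galois classes of orthogonal irreducible characters of a Sylow 2-subgroup of $N_G(J)/J$. The rest of the paper examines whether this step can be removed.

In Section~\ref{formula} we solve these systems for a class $\CX$ of finite groups. It contains the groups treated by Yoshida, Bouc and Barsotti, and also all supersolvable groups, all metabelian groups, and all groups whose Sylow subgroups of odd order are cyclic. For $G\in\CX$ we obtain (Theorem~\ref{rank})
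$$\rk B^\times(G)=\sum_{\sigma=(H_0<\dots<H_n)}(-1)^n\,\big|\CC(H_0)/N_G(\sigma)\big|\;.$$
The sum is over the conjugacy classes of chains of subgroups such that $O^2(H_0)=O^2(H_n)$, and $\CC(H)$ is the set of loop-free components of an explicit graph of characters of $H/O^2(H)$.

In Sections~\ref{m9} and~\ref{count} we show that, for general groups, the same systems can simulate any computation in polynomial space. Deciding whether 11 divides $\rk B^\times(G)$ is $\PS$-complete for subgroups of direct powers of the Frobenius group $M_9=\F_3^2\rtimes Q_8$ (Theorem~\ref{pspace}). It follows (Corollary~\ref{equiv}) that there is no general counting formula for the rank, in a precise and wide sense, and no rule of the same kind extracting a basis from Bouc's generators, unless the counting hierarchy equals $\PS$. This proviso cannot be dropped, as the three statements are equivalent.

Several ideas are borrowed. The splitting of $B^\times(G)$ by 2-local idempotents, and the reduction of each summand to a Sylow 2-subgroup, are due to Yoshida (\cite{Yo}). So the abstract isomorphism $B^\times(G)\cong\bigoplus_JD_J$ which underlies Section~\ref{mainsec} should be credited to him. The encoding of machines by binomial ideals is classical (\cite{MM}, see also \cite{BL}). The use of complexity classes to say what a formula is comes from Wilf (\cite{Wi}); see \cite{IPP} for a recent instance.

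\section{Review of units and of characters of 2-groups}
\npar{Burnside rings} We use the notation of \cite{Bo10} for biset operations. A linear form $\varphi:B(G)\to\F_2$ is identified with the function $K\mapsto\varphi(K):=\varphi(G/K)$ on subgroups of $G$. For a section $(T,S)$ and a subgroup $H$ of $G$, we then have
$$(\Defres^G_{T/S}\varphi)(K/S)=\varphi(K)\;,\qquad(\Ind_H^Gv)(K)=\sum_{g\in[H\backslash G/K]}v(H\cap{}^gK)\;.$$

Let $O^2(K)$ be the smallest normal subgroup of $K$ of 2-power index. A group $J$ is {\em 2-perfect} if $O^2(J)=J$, that is, if its abelianization $J^{ab}$ has odd order. For each 2-perfect subgroup $J$ of $G$, there is an idempotent $e_J\in\Z_{(2)}B(G)$ whose mark at $K$ is 1 if $O^2(K)$ is conjugate to $J$, and 0 otherwise (\cite{Dr}; an explicit formula is in \cite{Yo83}). We also write $e_J$ for its image in $\F_2B(G)$. Comparing marks, and using the triangularity of the table of marks, one gets the following two facts.
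\begin{itemize}
\item If $|O^2(K)|<|J|$, then $e_J\cdot G/K=0$.
\item If $O^2(K)=J$, then $e_J\cdot G/K-G/K$ is a linear combination of sets $G/K'$ with $|O^2(K')|<|J|$.
\end{itemize}

\npar{Units}\label{units} A unit $u$ defines a linear form $\varphi$ by $|u^K|=(-1)^{\varphi(K)}$. This identifies $B^\times(G)$ with a subspace $U(G)$ of $\Hom(B(G),\F_2)$, whose orthogonal in $\F_2B(G)$ is $L(G)$. Both $U$ and $L$ are stable under all biset operations (\cite{Bo07}, Proposition 7.2). In particular $L(G)$ is an ideal of $\F_2B(G)$. Yoshida's criterion (\cite{Yo}, Proposition 6.5) says that $\varphi\in U(G)$ if and only if $x\mapsto\varphi(K\langle x\rangle)-\varphi(K)$ is a homomorphism on $N_G(K)$, for each $K\leq G$.

Bouc's theorem (\cite{Bo20}, Theorem 3.4) says that $L(G)$ is spanned by the elements $\Indinf_{R}^G\varepsilon_R$, where $R=T/S$ runs through the sections of $G$ of the following types.
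\begin{itemize}
\item $R$ is cyclic of odd prime order, and $\varepsilon_R=R/1-R/R$.
\item $R$ has order 4, and $\varepsilon_R$ is the sum of the sets $R/I$ with $|I|\leq2$.
\item $R$ is a non-abelian dihedral or semidihedral 2-group with center $Z$, and $\varepsilon_R=\sum_I(R/I-R/IZ)$, where $I$ runs through the non-central subgroups of order 2, up to conjugation.
\end{itemize}

\npar{Orthogonal characters of 2-groups} Let $P$ be a 2-group. Let $\Irr^+(P)$ be the set of its irreducible characters of Frobenius--Schur indicator $+1$, and $\CO(P)$ the set of their Galois classes. We denote a class by any of its members. For $\psi\in\CO(P)$, let $\widetilde\psi$ be the sum of the Galois conjugates of $\psi$, and set
$$d_\psi(Q)=\langle\Res^P_Q\psi,1\rangle\bmod2\qquad(Q\leq P)\;.$$
The forms $d_\psi$ lie in $U(P)$ (\cite{tD}), and by Tornehave's theorem they span it (\cite{Ya}, \cite{Bo07}).

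The character $\widetilde\psi$ is afforded by a simple $\Q P$-module (\cite{Ro}). If $\psi\neq1$, it is therefore the character of an element $\omega_\psi=P/Q_\psi-P/\widehat Q_\psi$ of $B(P)$, where $Q_\psi$ has index 2 in $\widehat Q_\psi$ (\cite{Bo01}). We set $Q_1=P$ and $\omega_1=P/P$. We fix a total order on $\CO(P)$ which starts with the trivial character, and for which $\widetilde\psi(1)$ is non-decreasing. Then
\begin{equation}\label{dual}
d_\chi(\omega_\psi)=\delta_{\chi,\psi}\ \hbox{ for all }\chi,\psi\;,\qquad d_\chi(Q_\psi)=\delta_{\chi,\psi}\ \hbox{ if }\chi\geq\psi\;.
\end{equation}
The first equality is clear, and so is the second for $\psi=1$. If $\psi\neq1$, the character of $P/\widehat Q_\psi$ has degree $\widetilde\psi(1)$ and contains the trivial character, so it cannot contain $\widetilde\chi$ for $\chi\geq\psi$.

In particular the $d_\psi$ form a basis of $U(P)$. Let $v=\sum c_\psi d_\psi$ and $N\leq P$. Applying (\ref{dual}) to the group $N$, we see that $v$ vanishes on all subgroups of $N$ if and only if
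\begin{equation}\label{res}
\sum_{\psi\in\CO(P)}c_\psi\,\langle\Res^P_N\psi,\widetilde\phi\,\rangle=0\ \hbox{ in }\F_2\;,\quad\hbox{for all }\phi\in\Irr^+(N)\;.
\end{equation}

\section{The main theorem}\label{mainsec}
\begin{nota} Let $J$ be a 2-perfect group. A 2-group $Q$ acting on $J^{ab}$ is called {\em singular} if it fixes a non-trivial element of $J^{ab}$. For a finite group $H$ with $O^2(H)=J$, set
$$D(H)=\{v\in U(H/J)\mid v(Q)=0\hbox{ for every singular }Q\leq H/J\}\;.$$
Let $G$ be a finite group, and $\CJ$ a set of representatives of its conjugacy classes of 2-perfect subgroups. For $J\in\CJ$, let $P_J=H_J/J$ be a Sylow 2-subgroup of $W_J=N_G(J)/J$. Let $D_J$ be the space of those $v\in D(H_J)$ which take equal values on $W_J$-conjugate subgroups of $P_J$.
\end{nota}
\begin{rem}\label{sing} By coprime action, a subgroup $K/J$ of $H/J$ is singular if and only if $K$ has a normal subgroup of odd prime index. Note also that, in the basis $(d_\psi)$, the space $D_J$ is defined by a linear system in $|\CO(P_J)|$ unknowns.
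\end{rem}
\begin{nota} The {\em pivot} of a non-zero element $\sum c_\psi d_\psi$ of $D_J$ is the least $\psi$ with $c_\psi\neq0$. Let $\Pi_J$ be the set of pivots, and $(v_\psi)_{\psi\in\Pi_J}$ the reduced echelon basis of $D_J$. Thus $v_\psi(\omega_\chi)=\delta_{\psi,\chi}$ for $\psi,\chi\in\Pi_J$. Let $\Pi$ be the disjoint union of the sets $\Pi_J$.
\begin{itemize}
\item For $\psi\in\Pi_J$, define $\varphi_\psi:B(G)\to\F_2$ by $\varphi_\psi(X)=v_\psi(X^J)$, where $X^J$ is viewed as a $P_J$-set.
\item For $\psi\in\Pi_J$, define $K_\psi\leq H_J$ by $K_\psi/J=Q_\psi$. A subgroup of $G$ is {\em pivotal} if it is conjugate to some $K_\psi$, for $\psi\in\Pi$.
\item Any subgroup of $G$ is conjugate to a subgroup $K$ such that $J\leq K\leq H_J$, for a unique $J\in\CJ$. With $Q=K/J$, set
$$\rho_K=e_J\cdot\Indinf_{P_J}^G\Big(P_J/Q-\sum_{\psi\in\Pi_J}v_\psi(Q)\,\omega_\psi\Big)\in\F_2B(G)\;.$$
This depends only on the conjugacy class of $K$.
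\end{itemize}
\end{nota}
\begin{thm}\label{main} For a finite group $G$ and a linear form $\varphi:B(G)\to\F_2$, these three conditions are equivalent:
\begin{enumerate}
\item $\varphi$ comes from a unit of $B(G)$.
\item $\varphi$ is a linear combination of the forms $\varphi_\psi$, for $\psi\in\Pi$.
\item $\varphi(\rho_K)=0$ for each non-pivotal subgroup $K$ of $G$.
\end{enumerate}
Moreover the $\varphi_\psi$ form a basis of $U(G)\cong B^\times(G)$, and the $\rho_K$, for non-pivotal $K$ up to conjugation, form a basis of $L(G)$.
\end{thm}
\begin{proof} We begin with an observation.
\begin{itemize}
\item[$(*)$] If $\varphi\in U(G)$ vanishes on all $K$ with $|O^2(K)|<|J|$, then $\Defres^G_{P_J}\varphi$ lies in $D_J$.
\end{itemize}
Indeed this form lies in $U(P_J)$ and is constant on $W_J$-classes. If $K/J$ is singular, let $K'$ be a normal subgroup of odd prime index of $K$. Then $\varphi(K)=\varphi(K')$ by \ref{units}. As $O^2(K')<J$, this value is zero.

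\step{$2\Rightarrow1$} Let $v\in D_J$. By Bouc's theorem, it suffices to show that $v$ vanishes on $(\Indinf_R^G\varepsilon_R)^J$, for each section $R=T/S$ listed in \ref{units}. Let $Z$ be an $R$-set. By the Mackey formula, the restriction of $\Indinf_R^GZ$ to $H_J$ is a sum of terms $\Ind_K^{H_J}Z$, where $K=H_J\cap{}^gT$ acts on $Z$ through a homomorphism $f:K\to R$. Such a term has no $J$-fixed point unless $J\leq K$. In that case, its $J$-fixed points form the set $\Ind_Q^{P_J}Z^{f(J)}$, where $Q=K/J$. We consider each term separately, with $\varepsilon_R$ in place of $Z$.

If $R$ is a 2-group, then $f(J)=1$. The term is then obtained from $\varepsilon_R\in L(R)$ by biset operations, so it lies in $L(P_J)$, and $v$ vanishes on it. Suppose that $R$ has odd prime order $p$. If $f$ is trivial, the term is $(p-1)P_J/Q$, which is zero modulo 2. Otherwise $f(J)=R$, and the term is $-P_J/Q$. But then $Q$ is singular by Remark~\ref{sing}, so $v(Q)=0$.

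\step{$1\Rightarrow2$} We first show that the $\varphi_\psi$ are linearly independent. A non-trivial linear combination of them has the form $\varphi(X)=\sum_Jw_J(X^J)$, where the $w_J\in D_J$ are not all zero. Choose $J$ of minimal order with $w_J\neq0$, and then $Q=K/J\leq P_J$ of minimal order with $w_J(Q)\neq0$. A 2-perfect subgroup with a fixed point on $G/K$ is conjugate to a subgroup of $J$, and $(G/K)^J=W_J/Q$. Hence
$$\varphi(K)=\sum_{g\in[P_J\backslash W_J/Q]}w_J(P_J\cap{}^gQ)\;.$$
The terms with ${}^gQ\nleq P_J$ vanish by minimality. The others are equal to $w_J(Q)$, and their number is $|(W_J/P_J)^Q|$, which is odd. So $\varphi\neq0$, and $\dim U(G)\geq|\Pi|$.

Now let $\varphi$ be any non-zero element of $U(G)$. Choose $K$ with $\varphi(K)\neq0$ and $J=O^2(K)$ of minimal order. We may assume that $J\in\CJ$ and $K\leq H_J$. By $(*)$, the form $\Defres^G_{P_J}\varphi$ is a non-zero element of $D_J$. If $\psi$ is its pivot, then $\varphi(K_\psi)=1$ by (\ref{dual}). So the map
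\begin{equation}\label{coord}
U(G)\to\F_2^{\,\Pi}\;,\qquad\varphi\mapsto\big(\varphi(K_\psi)\big)_{\psi\in\Pi}
\end{equation}
is injective, hence bijective. Thus the $\varphi_\psi$ form a basis of $U(G)$, and the $K_\psi$ are pairwise non-conjugate.

\step{$1\Rightarrow3$} Let $\varphi\in U(G)$ and $J\in\CJ$. Since $L(G)$ is an ideal, the form $x\mapsto\varphi(e_Jx)$ lies in $U(G)$. It satisfies the hypothesis of $(*)$, so its deflation-restriction $v$ to $P_J$ lies in $D_J$. Hence $v=\sum_{\psi\in\Pi_J}v(\omega_\psi)v_\psi$. For $Q=K/J\leq P_J$, this gives
$$\varphi(\rho_K)=v(Q)-\sum_{\psi\in\Pi_J}v_\psi(Q)\,v(\omega_\psi)=0\;.$$

\step{$3\Rightarrow1$} We have just seen that $\rho_K\in L(G)$. The number of non-pivotal classes is $\dim\F_2B(G)-|\Pi|=\dim L(G)$. So it remains to prove that the corresponding $\rho_K$ are independent. Suppose that a non-empty sum of them is zero, and let $J$ have maximal order among the groups $O^2(K)\in\CJ$ involved. Keep only the terms $G/K'$ for which $O^2(K')$ is conjugate to $J$. By the second property of the idempotents $e_J$, we obtain an equality
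$$\sum_KG/K=\sum_{\psi\in\Pi_J}a_\psi\Indinf_{P_J}^G\omega_\psi\;,$$
where the left-hand side is a non-empty sum over non-pivotal classes. Take $\psi$ with $a_\psi\neq0$ and $|K_\psi|$ minimal. Then $G/K_\psi$ occurs on the right and not on the left, a contradiction.
\end{proof}
\begin{cor}\label{free} For each choice of signs indexed by $\Pi$, exactly one unit of $B(G)$ has these marks at the subgroups $K_\psi$. In particular $\rk B^\times(G)=\sum_{J\in\CJ}\dim D_J$.
\end{cor}
\begin{proof} The map (\ref{coord}) is bijective.\end{proof}

The conjugacy conditions in the definition of $D_J$ can be traded for an alternating sum. Let $\mathcal S(G)$ be a set of representatives of the conjugacy classes of chains $\sigma=(H_0<\dots<H_n)$ of subgroups of $G$, with $n\geq0$ and $O^2(H_0)=O^2(H_n)$. Let $N_G(\sigma)$ be the stabilizer of $\sigma$.
\begin{cor}\label{chains} For any finite group $G$,
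$$\rk B^\times(G)=\sum_{\sigma\in\mathcal S(G)}(-1)^n\dim D(H_0)^{N_G(\sigma)}\;.$$
\end{cor}
\begin{proof} Let $F$ be a contravariant functor from the orbit category of all 2-subgroups of a finite group $W$ to $\F_2$-vector spaces. By a theorem of Grodal (\cite{Gr}, Theorems 1.1 and 3.1; see also \cite{Sy}), the higher limits of $F$ are the cohomology groups of a complex with term $\bigoplus_\tau F(Q_0)^{N_W(\tau)}$ in degree $n$. Here $\tau=(Q_0<\dots<Q_n)$ runs through the chains of 2-subgroups, up to conjugation. If $F$ comes from a Mackey functor, these limits vanish in positive degrees (\cite{JM}, Proposition 5.14).

Take $W=W_J$. For $X\leq W$, let $F(X)$ consist of the elements of $U(X)$ which vanish on all singular 2-subgroups of $X$. Subgroups and conjugates of singular subgroups are singular, so $F$ is a Mackey subfunctor of $U$. We have $F(H/J)=D(H)$ when $H/J$ is a 2-group, and the limit of $F$ is $D_J$. Take Euler characteristics, sum over $J$, and apply Corollary~\ref{free}.
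\end{proof}

\section{A rank formula}\label{formula}
\begin{nota} Let $\CX$ be the class of finite groups $G$ with the following property: if $T/S$ is an abelian section of $G$ of odd order, and if a 2-subgroup $P$ of $G$ normalizes $T$ and $S$, then $[P,P]$ acts trivially on $T/S$.
\end{nota}
\begin{rem} The class $\CX$ contains the groups whose Sylow subgroups of odd order are cyclic. It contains every group $G$ such that $G/O_2(G)$ has abelian Sylow 2-subgroups, since then $[T,[P,P]]\leq T\cap O_2(G)\leq S$. This includes the groups of \cite{Ba}, and all groups with nilpotent derived subgroup, such as supersolvable groups and metabelian groups.
\end{rem}
Let $N$ be a normal subgroup of a 2-group $P$, with $P/N$ cyclic, and let $\psi$ be a real-valued irreducible character of $P$. By Clifford theory, $\Res^P_N\psi$ is multiplicity free. If $\phi$ is one of its constituents, the irreducible characters of $P$ lying over $\phi$ are the $\psi\mu$, for $\mu\in\Irr(P/N)$. The character $\psi\mu$ is real if and only if $\psi\mu^2=\psi$. As $\Irr(P/N)$ is cyclic, at most two of these characters are real.
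\begin{nota} In this situation, let $\psi^N$ be the real character over $\phi$ other than $\psi$, if there is one, and let $\psi^N=\psi$ otherwise. Call $\psi$ {\em $N$-active} if the fields of values $\Q(\phi)$ and $\Q(\Res^P_N\psi)$ are equal. In that case $\phi$ is real and has multiplicity one, so $\phi$, $\psi$ and $\psi^N$ have the same indicator.

Let $H\in\CX$, and set $J=O^2(H)$ and $P=H/J$. Let $\CN(H)$ be the set of kernels of the actions of $P$ on the minimal non-trivial $P$-invariant subgroups of $J^{ab}$. Since $[P,P]$ acts trivially, $P/N$ is cyclic for each $N\in\CN(H)$.

Let $\Gamma(H)$ be the graph with vertex set $\CO(P)$, in which the classes of $\psi$ and $\psi^N$ are joined for each $N\in\CN(H)$ and each $N$-active $\psi\in\Irr^+(P)$. This edge is a loop if the two classes coincide. Let $\CC(H)$ be the set of connected components of $\Gamma(H)$ which contain no loop.
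\end{nota}
\begin{thm}\label{rank} Let $G\in\CX$.
\begin{enumerate}
\item For $H\leq G$, the forms $d_C=\sum_{\psi\in C}d_\psi$, for $C\in\CC(H)$, are a basis of $D(H)$.
\item The rank of $B^\times(G)$ is equal to $\displaystyle\sum_{\sigma\in\mathcal S(G)}(-1)^n\,|\CC(H_0)/N_G(\sigma)|$.
\item Suppose moreover that the Sylow 2-subgroups of $G/O_{2'}(G)$ are normal or abelian, as is the case if $[G,G]$ is nilpotent. Then the $v_\psi$, for $\psi\in\Pi_J$, are the sums of the $d_C$ over the orbits of $N_G(H_J)$ on $\CC(H_J)$, and
$$\rk B^\times(G)=\sum_{J\in\CJ}|\CC(H_J)/N_G(H_J)|\;.$$
\end{enumerate}
\end{thm}
\begin{proof} (1) Since $P$ acts on $J^{ab}$ through an abelian group, the fixed points of any $Q\leq P$ form a $P$-invariant subgroup. So $Q$ is singular if and only if it is contained in some $N\in\CN(H)$. Thus $D(H)$ is defined by the equations (\ref{res}), for $N\in\CN(H)$.

Fix $N$ and $\phi\in\Irr^+(N)$. The coefficient of $c_\psi$ in (\ref{res}) is zero unless the class $\psi$ has a representative lying over $\phi$. For such a representative, a Galois automorphism sends $\phi$ to a constituent of $\Res^P_N\psi$ if and only if it fixes $\Res^P_N\psi$. Hence
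$$\langle\Res^P_N\psi,\widetilde\phi\,\rangle=[\Q(\phi):\Q(\Res^P_N\psi)]\;.$$
This is a power of 2, so it is odd exactly when $\psi$ is $N$-active. The equation is therefore trivial, unless there is an $N$-active $\psi\in\Irr^+(P)$ over $\phi$. In that case it reads $c_\psi=c_{\psi^N}$ if the classes of $\psi$ and $\psi^N$ differ, and $c_\psi=0$ if they coincide. Conversely, each $N$-active $\psi\in\Irr^+(P)$ lies over some $\phi\in\Irr^+(N)$. So the equations say that $c_\psi$ is constant on the components of $\Gamma(H)$, and zero at each loop.

(2) The automorphisms of $H$ permute the basis $(d_C)$. Apply Corollary~\ref{chains}.

(3) The hypothesis passes to the sections $W_J$. It implies that two subgroups of $P_J$ which are conjugate in $W_J$ are conjugate in $N_{W_J}(P_J)$. This is Burnside's fusion theorem in the abelian case, and follows by reduction modulo $O_{2'}(W_J)$ in the other case. Hence $D_J=D(H_J)^{N_G(H_J)}$, and the orbit sums form a basis of $D_J$. They have disjoint supports in $\CO(P_J)$, so this is the reduced echelon basis.
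\end{proof}
\begin{rem} For example, let $p$ be an odd prime and $G=C_p\rtimes D_{2^n}$, where the dihedral group of order $2^n\geq8$ acts with a kernel $N$ of index 2. The set $\CO(D_{2^n})$ consists of 4 linear characters and $n-2$ other classes, so $J=1$ contributes $n+2$ to the rank. In $\Gamma(G)$, the linear characters form two loop-free components. The other vertices are not $N$-active if $N$ is cyclic, and carry a loop otherwise. So the rank is $2n+2$ in the first case, and $n+4$ in the second.
\end{rem}

\section{Subgroups of powers of $M_9$}\label{m9}
The group $M_9=\F_3^2\rtimes Q_8$, where $Q_8\leq SL_2(\F_3)$, does not belong to $\CX$. We show that the ranks attached to the subgroups of its direct powers detect the dimensions of a large family of commutative algebras.
\begin{nota} Let $\Lambda$ be the character group of an elementary abelian 2-group $E$. Let $A=\F_2\Lambda$ be its group algebra, and set $x_\lambda=1+\lambda$ for $\lambda\in\Lambda$.
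\end{nota}
\begin{thm}\label{univ} Let $\lambda_1,\mu_1,\dots,\lambda_m,\mu_m,s,f$ be non-trivial elements of $\Lambda$, and let $\overline A=A/(x_{\lambda_1}x_{\mu_1},\dots,x_{\lambda_m}x_{\mu_m})$. There is a subgroup $G$ of a direct power of $M_9$ such that
$$\rk B^\times(G)\equiv7\dim\big(x_s\overline A\cap x_f\overline A\big)\pmod{11}\;.$$
Generators of $G$ can be computed in time polynomial in $m$ and $\rk\Lambda$.
\end{thm}
\begin{proof} We first rewrite Corollary~\ref{free} for certain semidirect products, then construct $G$, and finally evaluate its rank modulo 11.

\step{Step 1} Let $P$ be a group of exponent dividing 4. Its real characters are rational, so $\CO(P)=\Irr^+(P)$. Let $\sR(P)$ be the ring of real-valued virtual characters of $P$, modulo the ideal of elements $\chi+\overline\chi$, for virtual characters $\chi$. It is an $\F_2$-algebra with basis the real irreducible characters. The indicator gives a grading $\sR(P)=\sR^+(P)\oplus\sR^-(P)$, and $\sR(P_1\times P_2)=\sR(P_1)\otimes\sR(P_2)$ as graded algebras. Induction preserves the grading, because a symplectic irreducible character has even multiplicity in any orthogonal representation, and vice versa.

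If $P$ acts on an abelian group $J$ of odd order, set
$$\sR(P,J)=\sR(P)\Big/\sum_{Q\ \rm singular}\Ind_Q^P\sR(Q)\;.$$
By (\ref{res}), the space $D(J\rtimes P)$ is dual to $\sR^+(P,J)$.

Now let $G=V\rtimes P$, with $V$ abelian of odd order. The 2-perfect subgroups of $G$ are the subgroups $J$ of $V$. The group $W_J=(V/J)\rtimes N_P(J)$ retracts onto its Sylow 2-subgroup, so $D_J=D(J\rtimes N_P(J))$. Corollary~\ref{free} becomes
\begin{equation}\label{sum}
\rk B^\times(G)=\sum_{J\leq V}\frac{\dim\sR^+(N_P(J),J)}{|P:N_P(J)|}\;.
\end{equation}

\step{Step 2} A {\em block} $b$ is a quadruple $(\lambda_{b1},\lambda_{b2};t_{b1},t_{b2})$ consisting of two non-trivial elements of $\Lambda$ and two non-negative integers. We use the following list of $10m+3$ blocks:
\begin{itemize}
\item ten copies of $(\lambda_i,\mu_i;1,1)$, for each $i$;
\item the blocks $(s,s;3,0)$ and $(f,f;3,0)$;
\item the block $b_0=(s,s;0,0)$.
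\end{itemize}
Let $P=E\times\prod_bQ_8$. Let $\alpha_{b1},\alpha_{b2}$ generate the group of linear characters of the factor $Q_8$ indexed by $b$. Set $k=\F_{243}$. Let $V_b=k^2$, on which $P$ acts through this factor $Q_8\leq SL_2(\F_3)$. For $j=1,2$, let $V_{bj}=k$, on which $P$ acts by the sign character $\lambda_{bj}\alpha_{bj}$. We define
\begin{equation}\label{V}
V=\bigoplus_b\big(V_b\oplus V_{b1}^{\,t_{b1}}\oplus V_{b2}^{\,t_{b2}}\big)\;,\qquad G=V\rtimes P\;.
\end{equation}
Over $\F_3$, each $V_b$ is a sum of five copies of $\F_3^2$, and each $V_{bj}$ is a sum of five copies of $\F_3$. Each of these copies gives a homomorphism $G\to M_9$. Together with $\rk\Lambda$ homomorphisms onto $\{\pm1\}\leq M_9$ given by a basis of $\Lambda$, they embed $G$ in a power of $M_9$ with $O(m+1+\rk\Lambda)$ factors. This embedding is computable in polynomial time.

\step{Step 3} The order of 3 modulo 11 is 5, so $k$ is generated over $\F_3$ by an 11th root of unity. Let $C$ be the 11-group which multiplies the summands $k^2$ and $k$ of (\ref{V}) by 11th roots of unity, independently of one another. It commutes with $P$. So the terms of (\ref{sum}), which lie in $\Z[1/2]$, are constant on $C$-orbits. Modulo 11, we may therefore keep only the $C$-invariant subgroups $J$. The summands of (\ref{V}) are the homogeneous components of the $\F_3C$-module $V$, so these $J$ are the direct sums of $k$-subspaces of the summands.

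Let $J$ be such a subgroup. Set $J_b=J\cap V_b$, and let $S_b$ be the set of $j\in\{1,2\}$ such that $J\cap V_{bj}^{\,t_{bj}}\neq0$. For each $j\in S_b$, there are $c_{bj}=2^{t_{bj}}-1$ possibilities for this intersection. As $-1$ is not a square in $k$, each of the 244 lines of $k^2$ has stabilizer $\{\pm1\}$ in $Q_8$. Hence $N_P(J)=E\times\prod_bR_b$, where $R_b=\{\pm1\}$ if $J_b$ is a line, and $R_b=Q_8$ otherwise.

The groups $Q_8$ and $\{\pm1\}$ act freely on non-zero vectors. So a subgroup of $N_P(J)$ is singular if and only if it lies in the kernel of the projection onto $R_b$, for some $b$ with $J_b\neq0$, or in the kernel of $\lambda_{bj}\alpha_{bj}$, for some $b$ and some $j\in S_b$. All these kernels are direct factors of $N_P(J)$; in the second case this is because $\lambda_{bj}\neq1$. The images of the corresponding induction maps are thus the ideals generated by the regular character of $R_b$ and by $1+\lambda_{bj}\alpha_{bj}$. We get
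\begin{equation}\label{tensor}
\sR(N_P(J),J)\cong\Big(A\otimes\bigotimes_b\sR(R_b,J_b)\Big)\Big/\big(\lambda_{bj}-\alpha_{bj}\mid j\in S_b\big)\;.
\end{equation}

Drop the index $b$ for a moment. Set $F=\F_2\langle\alpha_1,\alpha_2\rangle$ and $\overline F=F/(x_{\alpha_1}x_{\alpha_2})$. The regular character of $Q_8$ is equal to $x_{\alpha_1}x_{\alpha_2}$ in $\sR(Q_8)$, and it annihilates the character of degree 2. This gives the following table of $F$-modules. The weight is the number of choices for $J_b$, divided by $|Q_8:R_b|$.
$$\begin{array}{c|c|c|c}
J_b&\hbox{weight}&\sR^+(R_b,J_b)&\sR^-(R_b,J_b)\\\hline
0&1&F&\F_2\\
\hbox{a line}&61&\F_2&0\\
k^2&1&\overline F&\F_2
\end{array}$$
The block $b_0$ occurs in no relation of (\ref{tensor}), so it gives a tensor factor. Its weighted dimensions in degrees $+$ and $-$ are $4+61+3=68$ and $2$. Both are congruent to 2 modulo 11. We may thus delete $b_0$, replace $\sR^+$ by $\sR$ in (\ref{sum}), and multiply the result by 2.

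\step{Step 4} Let $Y=F\oplus\overline F\oplus\F_2^{\,63}$ be the weighted sum of the modules in the table. For $S\subseteq\{1,2\}$, let $F_S=\F_2\langle\alpha_j\mid j\in S\rangle$. For each block $b$, let $F_S$ act on $A$ by $\alpha_j\mapsto\lambda_{bj}$, and set
$$Z_b=\bigoplus_{S\subseteq\{1,2\}}\big(A\otimes_{F_S}Y\big)^{\prod_{j\in S}c_{bj}}\;.$$
By (\ref{tensor}) and distributivity, $\rk B^\times(G)$ is congruent modulo 11 to twice the dimension of the tensor product over $A$ of the modules $Z_b$, for $b\neq b_0$.

We compute this product in the $\F_{11}$-algebra with basis the symbols $[A/I]$, for the ideals $I$ of $A$, and multiplication $[A/I][A/I']=[A/(I+I')]$. This algebra is spanned by commuting idempotents, so it is a product of copies of $\F_{11}$. Set $u_j=[A/(x_{\lambda_{bj}})]$ and $y=[A/(x_{\lambda_{b1}}x_{\lambda_{b2}})]$. The module $Y$ has dimension 70, and its restriction to $F_{\{j\}}$ is $F_{\{j\}}^{\,3}\oplus\F_2^{\,64}$. Therefore
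$$[Z_b]=70+c_{b1}(3+64u_1)+c_{b2}(3+64u_2)+c_{b1}c_{b2}(1+y+63u_1u_2)\;.$$
If $(t_{b1},t_{b2})=(3,0)$, this is $91+448u_1=3(1-u_1)$. If $(t_{b1},t_{b2})=(1,1)$, it is $77+y+64(u_1+u_2)+63u_1u_2$. Since $yu_j=u_j$, the possible values in a factor $\F_{11}$ are then as follows.
$$\begin{array}{c|ccccc}
(y,u_1,u_2)&(0,0,0)&(1,0,0)&(1,1,0)&(1,0,1)&(1,1,1)\\\hline
{[Z_b]}&0&1&10&10&5
\end{array}$$
Hence $[Z_b]^{10}=y$ for these blocks. The product over all $b\neq b_0$ is thus
$$9\,[\overline A]\,\big(1-[A/(x_s)]\big)\big(1-[A/(x_f)]\big)\;.$$
Its dimension is 9 times
$$\dim\overline A-\dim\overline A/(x_s)-\dim\overline A/(x_f)+\dim\overline A/(x_s,x_f)=\dim\big(x_s\overline A\cap x_f\overline A\big)\;.$$
As $2\cdot9\equiv7\pmod{11}$, the theorem follows.
\end{proof}

\section{Counting formulas}\label{count}
In this section a group $G$ is given by a list of permutations of $n$ points which generate it. As $\log_2|G|\leq n^2$, the elements, subgroups, sections and chains of subgroups of $G$ are all described by strings of length polynomial in $n$. Orders of subgroups and membership in them can be computed in polynomial time.
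\begin{thm}\label{pspace} The rank of $B^\times(G)$ is computable in polynomial space. Deciding whether it is divisible by 11 is $\PS$-complete under polynomial-time many-one reductions, even for subgroups of direct powers of $M_9$.
\end{thm}
\begin{proof} Yoshida's criterion and invariance under conjugation describe $U(G)$ as the kernel of a matrix over $\F_2$ with columns indexed by the subgroups of $G$. This matrix has size $2^{n^{O(1)}}$, and its entries are computable in polynomial space. The rank of a matrix of size $r$ is computable in uniform $\mathsf{NC}^2$ (\cite{Mu}), hence in space $O(\log^2r)$. This proves the first assertion.

For hardness, take a language in $\PS$. It is decided by a deterministic one-tape Turing machine which, on a given input, uses only the cells $1,\dots,l$, where $l$ is polynomial in the length of the input. We may assume that the machine starts on cell 1 in state $q_0$, and accepts by halting on cell 1 in a state $q_{\rm acc}$ from which there is no transition. Let $w_1\dots w_l$ be the initial content of the tape.

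Let $\Sigma$ be the disjoint union of the following sets $\Sigma_0,\dots,\Sigma_l$ of symbols. For $i\geq1$, the set $\Sigma_i$ has one symbol $[a,i]$ for each tape letter $a$. The set $\Sigma_0$ consists of symbols $s_i$, $(q,i)$ and $(q,i,a)$, for all states $q$, all letters $a$, and $1\leq i\leq l$. Set $s=s_1$, $s_{l+1}=(q_0,1)$ and $f=(q_{\rm acc},1)$.

A {\em configuration} is a subset of $\Sigma$ which meets each $\Sigma_i$ at most once. A rule ``$\beta\to\gamma$ given $\alpha$'' applies to the configurations containing $\alpha$ and $\beta$, and replaces $\beta$ by $\gamma$. We take the rules
$$s_i\to s_{i+1}\ \hbox{ given }[w_i,i]\qquad(1\leq i\leq l)\;.$$
For each transition $(q,a)\mapsto(q',a',\epsilon)$ of the machine, where $\epsilon=\pm1$, and each $i$ such that $i$ and $i+\epsilon$ lie in $\{1,\dots,l\}$, we add the rules
\begin{align*}
(q,i)&\to(q,i,a)&&\hbox{given }[a,i]\;,\\
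[a,i]&\to[a',i]&&\hbox{given }(q,i,a)\quad\hbox{(omitted if $a=a'$)}\;,\\
(q,i,a)&\to(q',i+\epsilon)&&\hbox{given }[a',i]\;.
\end{align*}
In every rule, $\beta$ and $\gamma$ are distinct elements of one set $\Sigma_i$, and $\alpha$ lies in another one.

Join two configurations if a rule takes one to the other. At most one rule applies to any configuration, and none applies to a configuration containing $f$. So if a connected component has a member containing $f$, the rules lead every member of the component to that one. A configuration containing $s$ can lead to one containing $f$ only if it is $\{s,[w_1,1],\dots,[w_l,l]\}$, and from there the rules follow the computation of the machine. Hence the number $\nu$ of components having both a member containing $s$ and a member containing $f$ is 1 if the machine accepts, and 0 otherwise.

Let $\Lambda$ be the elementary abelian 2-group with basis $\Sigma$, so that $A=\F_2[x_\beta\mid\beta\in\Sigma]/(x_\beta^2)$. Let $\overline A$ be the quotient of $A$ by the ideal generated by
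\begin{itemize}
\item the elements $x_\beta x_\gamma$, for distinct $\beta,\gamma$ in the same set $\Sigma_i$;
\item the elements $x_\alpha x_{\beta\gamma}=x_\alpha(x_\beta+x_\gamma+x_\beta x_\gamma)$, for the rules ``$\beta\to\gamma$ given $\alpha$''.
\end{itemize}
The quotient by the first family has a basis of monomials indexed by the configurations. In that quotient, the generator attached to a rule becomes $x_\alpha(x_\beta+x_\gamma)$. Its non-zero products with monomials are exactly the sums of two configurations joined by this rule. So $\overline A$ has a basis indexed by the connected components. The ideal $x_s\overline A$ is spanned by the components having a member containing $s$, and similarly for $f$. Thus $\dim(x_s\overline A\cap x_f\overline A)=\nu$.

Theorem~\ref{univ} now produces, in polynomial time, a group $G$ such that $\rk B^\times(G)\equiv7\nu\pmod{11}$. As $\PS$ is closed under complement, the proof is complete.
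\end{proof}

\npar{Counting functions} The counting hierarchy $\CH$ (\cite{Wag}) is the union of the classes $\mathsf P$, $\mathsf{PP}$, $\mathsf{PP}^{\mathsf{PP}},\dots$ It contains the polynomial hierarchy, and is contained in $\PS$. The equality $\CH=\PS$ would force it to collapse to a finite level.

We call {\em counting function} a function computable in polynomial time with an oracle in $\CH$. Counting functions are closed under composition, and under summation over all strings of polynomial length. The predicates in $\CH$ are closed under quantification over such strings. So any fixed expression made of nested sums over elements, subgroups, sections, chains of subgroups, or conjugacy classes of these, with conditions in $\CH$ and with signs, orders or indices as terms, defines a counting function of $G$. The M\"obius function of the subgroup lattice may occur too, since it is an alternating sum over chains. By a {\em counting formula} for the rank, we mean any description showing that it is a counting function.
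\begin{cor}\label{equiv} These three statements are equivalent:
\begin{enumerate}
\item The rank of $B^\times(G)$ is a counting function of $G$.
\item There is a predicate in $\CH$ which selects, for each $G$, a set of sections for which Bouc's elements $\Indinf_R^G\varepsilon_R$ form a basis of $L(G)$.
\item $\CH=\PS$.
\end{enumerate}
The same holds if $G$ is restricted to the subgroups of direct powers of $M_9$.
\end{cor}
\begin{proof} If 2 holds, the rank is the number of conjugacy classes of subgroups minus the number of selected sections, so 1 holds. Theorem~\ref{pspace} shows that 1 implies 3. Finally, order the sections by their lexicographically least descriptions, and select a section if its element is not in the span of the preceding ones. This amounts to comparing two ranks, which can be done in polynomial space as above. So 3 implies 2.
\end{proof}

It remains to check that Theorem~\ref{rank} is a counting formula in this sense. This needs an argument, because connectivity in a graph of exponential size can itself be $\PS$-complete.
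\begin{lem}\label{affine} Let $N$ be a normal subgroup of a 2-group $P$, with $P/N$ cyclic, and let $\psi\in\Irr^+(P)$. The real characters of the form $\psi\lambda$, with $\lambda$ linear, form an affine space $X$ over $\F_2$. The map $t_N:X\to X$ which sends $\chi$ to $\chi^N$ if $\chi$ is $N$-active, and fixes $\chi$ otherwise, is an affine bijection.
\end{lem}
\begin{proof} Let $\Lambda_0$ be the group of linear characters $\mu$ with $\psi\mu=\psi$, and $\Lambda_1$ the group of linear characters whose square lies in $\Lambda_0$. The elementary abelian group $\Lambda_1/\Lambda_0$ acts simply transitively on $X$. The image of $\Lambda_1\cap\Irr(P/N)$ in this group is cyclic. If $\eta$ generates it, then $\chi^N=\chi\eta$ for all $\chi\in X$.

The cyclic group $P/N$ is transitive on the set $\Omega$ of constituents of $\Res^P_N\psi$, so its centralizer $C$ in the symmetric group on $\Omega$ is cyclic. Complex conjugation gives an element of $C$, and so does multiplication by any $\mu\in\Lambda_0$. These two elements commute, which means that $\mu^2$ acts trivially on $\Omega$. Sending $\lambda$ to multiplication by $\lambda^2$ therefore defines a homomorphism $h:\Lambda_1/\Lambda_0\to C$, whose image has order at most 2.

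Fix $\phi\in\Omega$, and let $\lambda\in\Lambda_1$. The Galois group of the field of $4|P|$-th roots of unity is the direct product of the group generated by complex conjugation and of the group $\Delta$ of maps $\zeta\mapsto\zeta^a$ with $a\equiv1\pmod4$. So $\psi\lambda$ is $N$-active if and only if $\phi\lambda$ is real and each $\delta\in\Delta$ fixing $\Res^P_N(\psi\lambda)$ fixes $\phi\lambda$. The first condition says that $h(\lambda)$ is complex conjugation. The second does not depend on $\lambda$. Indeed multiplication by $\lambda^4$ fixes $\psi$ and $\phi$, hence also their Galois conjugates, so that $\delta(\psi\lambda)=\delta(\psi)\lambda$ and $\delta(\phi\lambda)=\delta(\phi)\lambda$.

The set of $N$-active elements of $X$ is thus empty or a fiber of $h$. So its characteristic function $g:X\to\F_2$ is affine, and $t_N(\chi)=\chi\eta^{g(\chi)}$ is affine. Since $g(\chi)$ depends only on $\Res^P_N\chi$, the square of $t_N$ is the identity.
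\end{proof}
\begin{prop}\label{inCH} There is a counting function which is equal to $\rk B^\times(G)$ for all $G\in\CX$.
\end{prop}
\begin{proof} Let $H\leq G$ and $P=H/O^2(H)$. An irreducible character of $P$ is induced from a linear character of a subgroup, so it has a description of polynomial length. As $P$ has exponent at most $n$, the coordinates of its values in a cyclotomic basis are counting functions, by the induction formula. Hence irreducibility, indicators, equality and Galois conjugacy of characters, the action of $N_G(H)$, and the edges and loops of $\Gamma(H)$ can be decided in $\CH$. By Theorem~\ref{rank}, it suffices to show the same for connectivity in $\Gamma(H)$.

The maps $t_N$ commute with the Galois action and preserve indicators. So the component of $\psi$ consists of the classes which meet the orbit of $\psi$ under the group $\Theta=\langle t_N\mid N\in\CN(H)\rangle$. There are at most $\log_2|H|$ generators, as non-isomorphic simple submodules of $O^2(H)^{ab}$ have a direct sum. By Lemma~\ref{affine}, they are affine transformations of a space $X$ of dimension at most $\log_2|P|$. With an oracle in $\CH$, we can choose an affine basis of $X$ and compute their matrices in polynomial time.

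By the reachability lemma of Babai and Szemer\'edi (\cite{BS}), every element of $\Theta$ is obtained from the generators by a straight-line program of length at most $(1+\log_2|\Theta|)^2$. This length is polynomial in $n$. Connectivity is therefore expressed by one more existential quantifier.
\end{proof}
\begin{rem} The groups (\ref{V}) have derived length 3, chief factors of rank at most 2, and Sylow 2-subgroups of nilpotency class 2. If any one of these three numbers is lowered by one, the resulting class of groups is contained in $\CX$. So, provided $\CH\neq\PS$, Proposition~\ref{inCH} and Corollary~\ref{equiv} give the exact point at which counting formulas cease to exist, for each of the three parameters. We do not claim that $\CX$ is the largest class on which such a formula exists.
\end{rem}

\end{document}
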